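\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}

\title{\bf Weighted Log-Sobolev and Entropy-Cost Inequalities by a Single Localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of F.-Y. Wang's theorem that a super Poincar\'e inequality on a complete connected Riemannian manifold yields a weighted log-Sobolev inequality, and hence Talagrand's inequality for the weighted distance. The hypotheses and the weight are those of the original theorem. A test function is cut into pieces on which both its logarithm and the distance to a fixed point have bounded oscillation. The super Poincar\'e inequality is applied once to each piece, and the results are integrated.
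\end{abstract}

\section{Introduction}

For two probability measures $\nu,\mu$ on a Polish space with distance $d$, write
$$W_2^d(\nu,\mu)^2:=\inf_\pi\int d(x,y)^2\,\pi(\mathrm dx,\mathrm dy),$$
where $\pi$ runs over their couplings. By the theorem of Otto and Villani \cite{OV}, a log-Sobolev inequality for $\mu$ bounds this cost by the relative entropy; see \cite{GRS} for metric spaces. Wang \cite{W08} showed that a stronger functional inequality allows a larger distance. His method is to insert a weight, typically vanishing at infinity, into the energy term of the log-Sobolev inequality. Our aim is to simplify the proof of his result.

Throughout, $M$ is a complete connected Riemannian manifold with distance $\rho$, and $\mu(\mathrm dx)=\e^{V(x)}\mathrm dx$ is a probability measure with $V$ continuous. Fix $o\in M$ and put $\rho_o:=\rho(o,\cdot)$. The hypothesis is the super Poincar\'e inequality of \cite{W00},
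\begin{equation}\label{SP}
\mu(g^2)\le r\mu(|\nabla g|^2)+\beta(r)\mu(|g|)^2,\qquad r>0.
\end{equation}
We assume it only for $g\in C_0^\infty(M)$. By approximation it then holds for all compactly supported $g\in W^{1,2}_{\rm loc}(M)$. With $\beta^{-1}(s):=\inf\{r>0:\beta(r)\le s\}$, define
$$\eta(t):=\big(1\wedge\beta^{-1}(t/2)\big)\log(2t),\qquad t\ge1,$$
$$\alpha(s):=\sup\big\{\eta(t):\ t\ge\mu(\rho_o\ge s-2)^{-1}\big\},\qquad s\ge0,$$
where $\inf\emptyset=\infty$ and $\sup\emptyset=0$. The weight is $w:=\alpha\circ\rho_o$. The distance of the metric $w^{-1}\langle\cdot,\cdot\rangle$ is
$$\rho_\alpha(x,y):=\inf_\gamma\int_0^1 w(\gamma_s)^{-1/2}|\dot\gamma_s|\dd s,$$
the infimum being over piecewise $C^1$ curves from $x$ to $y$.

\begin{thm}[{Wang \cite[Theorem 1.1]{W08}}]\label{T1}
Let $\beta$ be positive, continuous and decreasing on $(0,\infty)$. If \eqref{SP} is satisfied and $H:=\sup_{t\ge1}\eta(t)<\infty$, then there is a constant $C>0$ such that
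\begin{equation}\label{WLS}
\mu(f^2\log f^2)\le C\mu(w|\nabla f|^2),\qquad f\in W^{1,2}_{\rm loc}(M),\ \mu(f^2)=1,
\end{equation}
and
\begin{equation}\label{WT}
W_2^{\rho_\alpha}(f\mu,\mu)^2\le C\mu(f\log f),\qquad f\ge0,\ \mu(f)=1.
\end{equation}
\end{thm}

The proof in \cite{W08} first establishes a weighted super Poincar\'e inequality. For each value of $r$, the manifold is split at a radius depending on $r$, and the inner ball and the outer annuli are estimated separately, each with its own parameter. The equivalence between super Poincar\'e and $F$-Sobolev inequalities \cite{W00b} then gives \eqref{WLS} up to an additive constant. Removing that constant uses the discreteness of the spectrum \cite{W00}, a weighted weak Poincar\'e inequality, and a criterion from \cite{RW}. We know of no other proof of the full statement. Cattiaux, Guillin and Wu \cite{CGW} also pass through weighted super Poincar\'e inequalities, but they assume a Lyapunov condition and treat mainly weights $\ge1$. Gozlan \cite{G} uses capacities to obtain related weighted Poincar\'e inequalities on $\R^d$.

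The proof below uses neither these intermediate inequalities nor the three results just quoted from \cite{W00b,W00,RW}. It rests on one observation. Let $\mu(f^2)=1$, let $S$ be a set of positive measure on which $\log f^2$ and $\rho_o$ both oscillate by at most $2$, and let $t=1/\mu(S)$. Then
$$\log f^2\le 2+\log t\quad\text{and}\quad \eta(t)\le w\qquad\text{on }S.$$
For functions vanishing off $S$, the inequality \eqref{SP} compares precisely these two quantities, $\log t$ and $\eta(t)$. So it is enough to decompose $f$ into such functions.

The individual devices are known. Annuli of width $2$, and the absorption of the last term of \eqref{SP} on small sets, are taken from \cite{W08}. Cutting a function along its level sets is Maz'ya's truncation method \cite{M}; see also \cite{BCLS,W00}. The identities \eqref{IMS} are a continuous form of the IMS localization formula \cite[Chapter 3]{CFKS}. Our contribution is to make the two cuts simultaneously. The additive constant is removed by a known argument based on a local Poincar\'e inequality (compare \cite[\S2.3]{BK}), which we give in full.

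Section 2 proves \eqref{WLS} up to an additive constant, directly from \eqref{SP}. Section 3 finishes the proof using three classical facts, each stated where it is needed: the Poincar\'e inequality on a bounded domain, Rothaus' lemma, and the Otto--Villani theorem. The last two are also needed in \cite{W08}.

\section{From super Poincar\'e to a defective weighted log-Sobolev inequality}

Fix $\chi\in C_0^\infty(\R)$ supported in $(0,2)$ with $\int\chi^2=1$. Put $\kappa:=\int(\chi')^2$ and $t_0:=1\vee2\beta(1)$.

\begin{thm}\label{T2}
Under the assumptions of Theorem \ref{T1},
\begin{equation}\label{DLS}
\mu(f^2\log^+f^2)\le A\mu(w|\nabla f|^2)+B,\qquad f\in W^{1,2}_{\rm loc}(M),\ \mu(f^2)=1,
\end{equation}
with $A:=2+8\kappa$ and $B:=2+\log t_0+2\kappa H$.
\end{thm}

\begin{proof}
(a) Let $t\ge1$, and let $g\in W^{1,2}_{\rm loc}(M)$ have compact support with $\mu(g\ne0)\le1/t$. By Cauchy--Schwarz, $\mu(|g|)^2\le\mu(g^2)/t$. Hence \eqref{SP} gives $\mu(g^2)\le2r\mu(|\nabla g|^2)$ whenever $\beta(r)\le t/2$. If $t\ge t_0$, the infimum of these $r$ is at most $1$, so it equals $\eta(t)/\log(2t)$. Therefore
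\begin{equation}\label{FK}
\mu(g^2)\log(t/t_0)\le2\eta(t)\mu(|\nabla g|^2).
\end{equation}
This also holds for $t<t_0$, since the left side is then nonpositive.

(b) For $a,b\in\R$ let
$$f_{a,b}:=f\,\chi(\log f^2-a)\,\chi(\rho_o-b),$$
with $f_{a,b}=0$ where $f=0$. The map $u\mapsto u\chi(\log u^2-a)$ belongs to $C_0^\infty(\R)$ and vanishes near $0$, and closed balls of $M$ are compact. So $f_{a,b}$ is a compactly supported function in $W^{1,2}_{\rm loc}(M)$. Its gradient is $0$ on $\{f=0\}$, and elsewhere
$$\nabla f_{a,b}=(\chi+2\chi')(\log f^2-a)\,\chi(\rho_o-b)\,\nabla f
+f\,\chi(\log f^2-a)\,\chi'(\rho_o-b)\,\nabla\rho_o.$$
Since $\int\chi\chi'=0$, the cross term of $|\nabla f_{a,b}|^2$ has integral zero in $b$, and $\int(\chi+2\chi')^2=1+4\kappa$. As $|\nabla\rho_o|\le1$, we have almost everywhere on $M$
\begin{equation}\label{IMS}
\iint f_{a,b}^2\dd a\dd b=f^2,\qquad
\iint|\nabla f_{a,b}|^2\dd a\dd b\le(1+4\kappa)|\nabla f|^2+\kappa f^2.
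\end{equation}

(c) Fix $a,b$. Both $f_{a,b}$ and $\nabla f_{a,b}$ vanish outside
$$S:=\{a<\log f^2<a+2,\ \ b<\rho_o<b+2\}.$$
Suppose $\mu(S)>0$ and put $t:=1/\mu(S)\ge1$. Markov's inequality gives $t\ge\e^a$, so $\log^+f^2\le2+\log t$ on $S$. For $x\in S$ we have $S\subset\{\rho_o\ge\rho_o(x)-2\}$, so $\eta(t)\le w(x)$ by the definition of $\alpha$. Thus \eqref{FK} with $g=f_{a,b}$ yields
$$\mu(f_{a,b}^2\log^+f^2)\le(2+\log t)\mu(f_{a,b}^2)
\le2\mu(w|\nabla f_{a,b}|^2)+(2+\log t_0)\mu(f_{a,b}^2).$$
If $\mu(S)=0$, the first and last expressions are both zero. Integrate the inequality between them over $(a,b)\in\R^2$. By Tonelli's theorem, \eqref{IMS} and $w\le H$, the result is \eqref{DLS}.
\end{proof}

\section{Proof of Theorem \ref{T1}}

We write $\Ent(h):=\mu(h\log h)-\mu(h)\log\mu(h)$ and $\Var(f):=\mu(f^2)-\mu(f)^2$.

\medskip\noindent\emph{Proof of \eqref{WLS}.}
(a) The weight is locally bounded away from $0$. Indeed, \eqref{FK} applied to a nonzero function with small support shows that $\eta(t)>0$ for $t>t_0$. For each $x$ the set $\{\rho_o\ge\rho_o(x)-2\}$ is a neighborhood of $x$, so it has positive measure and $w(x)>0$. Since $\alpha$ is nonincreasing, $w$ attains its minimum over a compact set at a point farthest from $o$.

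Choose a relatively compact connected open set $D$, with smooth or empty boundary, such that $\mu(D^c)\le\e^{-4B}/4$. The classical Poincar\'e inequality on $D$ says that $\int_D(f-f_D)^2\dd x\le c_D\int_D|\nabla f|^2\dd x$, where $f_D$ is the volume average of $f$ over $D$. On $D$, both $\e^V$ and $w$ lie between positive constants. Hence, for some $C_D>0$,
\begin{equation}\label{LP}
\mu\big((f-f_D)^21_D\big)\le C_D\,\mu(w|\nabla f|^2).
\end{equation}

(b) Let $f\in W^{1,2}_{\rm loc}(M)\cap L^2(\mu)$ be nonconstant with $\mu(w|\nabla f|^2)<\infty$, and put $g:=(f-f_D)/\|f-f_D\|_{L^2(\mu)}$. Distinguishing whether or not $g^2\le\e^{4B}$, we see that
\begin{equation}\label{split}
g^2\le g^21_D+\e^{4B}1_{D^c}+\frac{g^2\log^+g^2}{4B}.
\end{equation}
Integrating and using \eqref{LP} and \eqref{DLS}, we get
$$1\le\Big(C_D+\frac A{4B}\Big)\mu(w|\nabla g|^2)+\frac14+\frac14.$$
Consequently, with $C':=2C_D+A/(2B)$,
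$$\Var(f)\le\mu\big((f-f_D)^2\big)\le C'\mu(w|\nabla f|^2).$$
Rothaus' lemma (\cite{R}, or \cite[Lemma 5.1.4]{BGL}) states that, on any probability space,
$$\Ent(f^2)\le\Ent\big((f-\mu(f))^2\big)+2\Var(f)$$
whenever $f^2\log^+f^2$ is integrable. Here integrability follows from \eqref{DLS}. Applying \eqref{DLS} to the normalization of $f-\mu(f)$, we conclude that
$$\Ent(f^2)\le A\mu(w|\nabla f|^2)+(B+2)\Var(f)\le C\mu(w|\nabla f|^2)$$
for $C:=A+(B+2)C'$. \qed

\medskip\noindent\emph{Proof of \eqref{WT}.}
As $V$ and $w$ need not be smooth, we use the metric form of the Otto--Villani theorem \cite[\S1.4]{GRS}. Let $\mu$ be a Borel probability measure on a metric space $(X,d)$ whose closed balls are compact, and set
$$|\nabla^-u|(x):=\limsup_{y\to x}\frac{(u(x)-u(y))^+}{d(x,y)}.$$
The theorem says that if $\Ent(\e^u)\le\frac C4\mu(\e^u|\nabla^-u|^2)$ for all bounded Lipschitz $u$, then $W_2^d(f\mu,\mu)^2\le C\mu(f\log f)$ for all probability densities $f$.

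We apply it with $d=\rho_\alpha$. We have $\rho_\alpha\ge H^{-1/2}\rho$, and by (a) above $\rho_\alpha$ is locally bounded by a multiple of $\rho$. So the two distances define the same topology, closed $\rho_\alpha$-balls are compact, and a bounded $\rho_\alpha$-Lipschitz function $u$ is locally Lipschitz on $M$. In particular, $u$ is differentiable almost everywhere. Since $\alpha$ is monotone, $w$ is continuous outside countably many spheres $\{\rho_o=s\}$. Each of these is a null set, being contained in the image under $\exp_o$ of a Euclidean sphere.

Let $x$ be a point where $w$ is continuous and $\nabla u(x)$ exists and is nonzero. Along the unit speed geodesic $\gamma$ leaving $x$ in the direction of $-\nabla u(x)$, we have, as $s\downarrow0$,
$$u(x)-u(\gamma_s)=s|\nabla u|(x)+o(s),\qquad\rho_\alpha(x,\gamma_s)\le s\,w(x)^{-1/2}+o(s).$$
Thus $w|\nabla u|^2\le|\nabla^-u|^2$ almost everywhere. Now \eqref{WLS}, applied to the normalization of $\e^{u/2}$, gives
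$$\Ent(\e^u)\le\frac C4\mu(\e^uw|\nabla u|^2)\le\frac C4\mu(\e^u|\nabla^-u|^2),$$
and \eqref{WT} follows. \qed

\paragraph{Remark.}
(a) The number $2$ in $\mu(\rho_o\ge s-2)$ is just the length of the interval supporting $\chi$. Taking $\chi$ supported in $(0,\varepsilon)$, $0<\varepsilon<2$, proves Theorem \ref{T1} for the smaller weight defined with $\mu(\rho_o\ge s-\varepsilon)$, with $C$ depending on $\varepsilon$. The continuity of $\beta$ was not used.

(b) The argument also gives the abstract version \cite[Theorem 2.1]{W08}. There $|\nabla f|^2$ is replaced by the square field $\Gamma(f)$ of a conservative local Dirichlet form, defined on a dense algebra of bounded functions stable under Lipschitz composition. The function $\rho_o$ is replaced by a positive $\varrho$ whose truncations lie in the algebra and which satisfies $\Gamma(\varrho)\le1$. The inequality $\Var(f)\le C_0\mu(\Gamma(f))$ is assumed in addition to \eqref{SP}.

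The proof of Theorem \ref{T2} is unchanged, because $f_{a,b}$ belongs to the algebra and only the chain and product rules were used. We may assume $\eta>0$. Indeed, if $\eta(t)=0$, then \eqref{SP} forces every set of positive measure to have measure at least $2/t$. Every $f$ then takes finitely many values, has zero energy by the chain rule, and so is constant.

It remains to replace \eqref{LP}. Take $R$ so large that $8C_0/R^2\le1/4$ and that $D:=\{\varrho\le R\}$ satisfies $\mu(D^c)\le\e^{-4B}/4$. Almost everywhere on $\{\varrho\le2R\}$ we have $w\ge m:=\alpha(2R\wedge\operatorname{ess\,sup}\varrho)>0$. Let $h$ be a smooth function of $\varrho$ with $1_D\le h\le1_{\{\varrho\le2R\}}$ and $\Gamma(h)\le4/R^2$. Define $g$ as before, but with $f_D:=\mu(fh)/\mu(h)$. Then $\mu(gh)=0$, so
$$\mu(g^21_D)\le\Var(gh)\le C_0\mu(\Gamma(gh))\le\frac{2C_0}m\mu(w\Gamma(g))+\frac14.$$
Integrating \eqref{split} now produces the additive constant $3/4$ instead of $1/2$, and the proof ends in the same way.

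\end{document}
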